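\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Erd\H{o}s-Rado numbers of sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s-Rado number $ER(H)$ of a $k$-uniform hypergraph $H$ is the least $N$ such that every edge-coloring of $K_N^{(k)}$, with any number of colors, contains a canonically colored copy of $H$. We prove that if $H$ is $k$-partite and has $n$ vertices and bounded degree, then
\[
 r(H;cn)\le ER(H)\le r(H;Cn\log n),
\]
where $r(H;q)$ is the $q$-color Ramsey number. A bounded-degree hypergraph has polynomial Erd\H{o}s-Rado number if and only if it is $k$-partite. This extends a theorem of Gishboliner, Milojevi\'c, Sudakov, and Wigderson to all uniformities, and for $\Delta$-regular bipartite graphs we lower their exponent from $32\Delta+6$ to $\Delta+1$. In contrast, we construct bounded-degree $3$-uniform hypergraphs whose multicolor Ramsey numbers are single-exponential but whose Erd\H{o}s-Rado numbers are double-exponential.
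\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical Ramsey numbers.}
A coloring that may use arbitrarily many colors need not contain two edges of the same color. Erd\H{o}s and Rado \cite{ER} showed that it must nevertheless contain one of a short list of patterns. Let $H$ be a $k$-graph\footnote{A $k$-graph is a $k$-uniform hypergraph, where $k\ge2$. The hypergraphs $H$ that we look for are always assumed to have no isolated vertices. The degree of a vertex is the number of edges containing it, and $[N]=\{1,\dots,N\}$.} with linearly ordered vertices, and let $I\subseteq[k]$. A coloring $\chi$ of its edges is \emph{$I$-canonical} if, for all edges $e=\{u_1<\dots<u_k\}$ and $f=\{v_1<\dots<v_k\}$,
\[
 \chi(e)=\chi(f)\quad\Longleftrightarrow\quad u_i=v_i\text{ for all }i\in I.
\]
The case $I=\emptyset$ is the monochromatic pattern, and $I=[k]$ is the rainbow pattern.

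\begin{theorem}[Erd\H{o}s-Rado \cite{ER}]\label{thm:ER}
For all $s\ge k$ there is an $M$ such that, in every coloring of the $k$-subsets of $[M]$, some $s$ vertices span a clique which is $I$-canonical for some $I\subseteq[k]$.
\end{theorem}

Call a copy of $H$ \emph{canonical} if it is $I$-canonical for some $I$ and some ordering of its vertices. Let $ER(H)$ be the least $N$ such that every coloring $E(K_N^{(k)})\to\N$ contains a canonical copy of $H$. For graphs, this is the definition used in \cite{GMSW}. We write $r(H;q)$ for the $q$-color Ramsey number of $H$ and $\ex(N,H)$ for its Tur\'an number.

For cliques, Lefmann and R\"odl \cite{LR} and Shelah \cite{Shelah} showed that Erd\H{o}s-Rado numbers have the same tower height as multicolor Ramsey numbers. Complete partite hypergraphs have been studied more recently. Dob\'ak and Mulrenin \cite{DM} and, independently, Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW} showed that the answer for $K_{t,t}$ is $t^{\Theta(t)}$, in bipartite and complete hosts respectively. Az\'ocar Carvajal, Santos, and Schacht \cite{ASS} gave a single-exponential bound in every uniformity, and Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov \cite{GHMS} showed that the answer for $K^{(3)}_{t,t,t}$ is $t^{\Theta(t^2)}$.

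\subsection{Sparse graphs and hypergraphs.}
With a fixed number of colors, bounded-degree hypergraphs have linear Ramsey numbers (see \cite{CFS}). The authors of \cite{GMSW} asked whether sparse graphs have polynomial Erd\H{o}s-Rado numbers, and found that bipartiteness decides the matter. For fixed $\Delta$ and a $\Delta$-regular graph $H$ on $n$ vertices, they proved that $ER(H)$ is at least exponential if $H$ is not bipartite, whereas
\begin{equation}\label{eq:GMSW}
 n^{\Delta/2-2}\le ER(H)=O(n^{32\Delta+6})
\end{equation}
if it is. For $k\ge3$ we know of no earlier result of this kind. The bounds inherited from complete partite hypergraphs are exponential in a power of $n$.

Our main result answers the question in every uniformity. It also locates $ER(H)$ much more precisely than \eqref{eq:GMSW} does: allowing arbitrarily many colors is essentially the same as allowing $n$ of them.

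\begin{theorem}\label{thm:main}
For all $k$ and $\Delta$ there are $c,C'>0$ such that, for all sufficiently large $n$, every $k$-partite $k$-graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
 r(H;\lceil cn\rceil)\le ER(H)\le r(H;\lceil C'n\log n\rceil).
\]
\end{theorem}

The upper bound comes from the following theorem, in which $H$ need not be partite.

\begin{theorem}\label{thm:bounded}
For all $k$ and $\Delta$ there is a $C$ with the following property. Let $H$ be a $k$-graph with $n$ vertices and maximum degree at most $\Delta$, and let $N\ge Cn$. If a coloring of $K_N^{(k)}$ uses each color on at most $\frac1{Cn}\binom Nk$ edges, then it contains an $I$-canonical copy of $H$ for some $I\neq\emptyset$ and some ordering of $V(H)$. In particular,
\begin{equation}\label{eq:turan}
 ER(H)\le N\qquad\text{whenever}\quad N\ge Cn\quad\text{and}\quad \ex(N,H)\le\frac1{Cn}\binom Nk .
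\end{equation}
\end{theorem}

Such a copy uses $\Omega(n)$ colors, so the fraction $1/(Cn)$ is optimal up to the value of $C$. Nothing is assumed about how a color is distributed among the vertices.

Earlier bounds for partite hypergraphs \cite{DM,ASS} first find a popular color at many tuples of vertices and then apply an extremal theorem. With several sizes of tuples to consider, the losses multiply in the exponent. We avoid this by applying Theorem \ref{thm:ER} only to cliques of constant size. We embed $H$ at random so that every two intersecting edges lie in a common canonical clique. The only remaining requirement is that disjoint edges receive different colors, and the global bound on the color classes suffices for that.

The popular-color method does have the advantage that it tolerates vertices of large degree. Following Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ}, say that $H$ has \emph{skeletal degeneracy} at most $d$ if its vertices can be ordered so that each shares an edge with at most $d$ earlier vertices.

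\begin{theorem}\label{thm:degenerate}
For all $k$ and $d$ there is a $B$ such that every $k$-partite $k$-graph $H$ with $n$ vertices and skeletal degeneracy at most $d$ satisfies $ER(H)\le n^B$.
\end{theorem}

Here are some consequences of these results. The implicit constants do not depend on $n$.

\begin{corollary}\label{cor}
Fix $k$ and $\Delta$, and let $H$ be a $k$-graph with $n$ vertices and maximum degree at most $\Delta$.
\begin{enumerate}
\item[(a)] If $H$ is $k$-partite, then $ER(H)=n^{\Theta(1)}$. Otherwise $ER(H)\ge2^{\Omega(n)}$.
\item[(b)] If $H$ is a bipartite graph, then $ER(H)=O(n^{\Delta+1})$.
\item[(c)] If $H$ is the tight path, whose edges are the sets of $k$ consecutive elements of $[n]$, then $ER(H)=\Theta(n^2)$.
\item[(d)] If $H$ is a disjoint union of copies of $K_{s,t}$, where $s\ge2$ and $t>(s-1)!$, then $ER(H)=\Theta(n^s)$.
\end{enumerate}
\end{corollary}

For $k=2$, part (c) removes a factor of inverse-Ackermann type from the bound in \cite{GMSW}.

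The conclusion of Theorem \ref{thm:main} also holds for non-bipartite graphs of bounded degree, since these satisfy $ER(H)\le n^{O(n)}$ and $r(H;q)>2^q$ (see \cite{GMSW}). Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos, and Schacht \cite[\S7]{ABRRSS} have asked whether the parallels between canonical and classical Ramsey theory reflect a general principle. Our last result shows that, quantitatively, the parallel breaks down for non-partite $3$-graphs.

\begin{theorem}\label{thm:gap}
There are constants $\Delta$ and $a$ such that, for infinitely many $n$, some $3$-graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
 r(H;q)\le2^{q^a}\quad\text{for all }q\ge n,\qquad\text{and yet}\qquad ER(H)>2^{2^{n/40}}.
\]
\end{theorem}

Section \ref{sec:lower} gives the short proof of the lower bound in Theorem \ref{thm:main}. Section \ref{sec:upper} proves Theorem \ref{thm:bounded} and deduces the upper bound and Corollary \ref{cor}. Theorems \ref{thm:degenerate} and \ref{thm:gap} are proved in Sections \ref{sec:degenerate} and \ref{sec:gap}, which do not rely on the earlier sections. Section \ref{sec:remarks} lists what remains open.

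\section{The lower bound in Theorem \ref{thm:main}}\label{sec:lower}

We count colors, as is done for graphs in \cite{LR,GMSW}. Let $\nu$ be the size of a largest matching in $H$. There are at least $n/k$ edges, and each meets at most $k\Delta$ edges, itself included. Hence $\nu\ge n/(k^2\Delta)$.

If $I\ne\emptyset$, then disjoint edges of an $I$-canonical copy have different colors. So in a coloring with fewer than $\nu$ colors, every canonical copy of $H$ is monochromatic. With $c=1/(2k^2\Delta)$ and $n$ large, this gives
\begin{equation}\label{eq:lower}
 ER(H)\ge r(H;\lceil cn\rceil),
\end{equation}
whether or not $H$ is $k$-partite. \qed

\medskip
We will also need the simple bound
\begin{equation}\label{eq:blocks}
 r(H;q)>q(\nu-1).
\end{equation}
To see it, take $q$ blocks of $\nu-1$ vertices and color each edge by the first block that it meets. No color then contains a matching of size $\nu$.

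\section{The upper bound in Theorem \ref{thm:main}}\label{sec:upper}

Embedding a sparse hypergraph into a dense family of cliques is the strategy of Kostochka and R\"odl \cite{KR} and of Conlon, Fox, and Sudakov \cite{CFS}. We need a random embedding which is both local and well spread. We obtain it from a form of dependent random choice that uses a single random tuple.

\begin{lemma}\label{lem:random}
For all $s\ge2$ and $p,\varepsilon\in(0,1)$ there is a $K\ge1$ such that the following holds. Let $G\subseteq[N]^s$ satisfy $|G|\ge pN^s$. Let $\Gamma$ be a graph with maximum degree at most $s$, and let $\pi:V(\Gamma)\to[s]$ be a proper vertex coloring. Then there are independent random variables $\xi_w$ and events $B_w$, for $w\in V(\Gamma)$, and a random map $\varphi:V(\Gamma)\to[N]$ such that:
\begin{enumerate}
\item[(i)] $\varphi(w)$ and $B_w$ are determined by the $\xi_u$ with $u$ at distance at most $s$ from $w$;
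\item[(ii)] $\P[\varphi|_S=g]\le(K/N)^{|S|}$ for all $S\subseteq V(\Gamma)$ and all $g:S\to[N]$;
\item[(iii)] $\P[B_w]\le\varepsilon$ for all $w$;
\item[(iv)] if no $B_w$ occurs, then for every clique $S$ of $\Gamma$ there is a $z\in G$ with $z_{\pi(w)}=\varphi(w)$ for all $w\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{shape} is a pair $\sigma=(j,\mathcal T)$ with $j\in[s]$ and $\mathcal T\subseteq\{0,1,\dots,s\}^{j-1}$. Let $L$ be the number of shapes, and set
\[
 \beta_0=1,\qquad \beta_j=\frac{\varepsilon p}{L}\,\beta_{j-1}^{\,s}\quad(j\in[s]),\qquad K=1/\beta_s .
\]
Given $h,x\in[N]^s$ and a word $t\in\{0,\dots,s\}^{j-1}$, let $t(h,x)\in[N]^{j-1}$ be the tuple whose $i$th entry is $h_i$ if $t_i=0$ and is $x_{t_i}$ otherwise. For $\sigma=(j,\mathcal T)$ put
\[
 A_\sigma(h,x)=\big\{y\in[N]:\ (t(h,x),y,h_{j+1},\dots,h_s)\in G\text{ for all }t\in\mathcal T\big\}.
\]
Call $x$ \emph{dangerous} for $(\sigma,h)$ if $h_j\in A_\sigma(h,x)$ and $|A_\sigma(h,x)|<\beta_jN$. Let $D_\sigma(h)$ be the proportion of $x\in[N]^s$ that are dangerous.

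The set $A_\sigma(h,x)$ does not depend on $h_j$. So for uniformly random $h\in[N]^s$, a fixed $x$ is dangerous with probability at most $\beta_j$. For uniformly random $h\in G$, the sum of $D_\sigma(h)/\beta_j$ over all shapes therefore has expectation at most $L/p$. We may thus fix $h\in G$ with
\begin{equation}\label{eq:danger}
 D_\sigma(h)\le L\beta_j/p\qquad\text{for every shape }\sigma=(j,\mathcal T).
\end{equation}

Let the $\xi_w$ be independent uniformly random orderings of $[N]$. We define $\varphi$ one vertex at a time, in nondecreasing order of $\pi$. Suppose that $\pi(w)=j$, and let $u_1,\dots,u_d$ be the neighbors of $w$ on which $\pi$ is less than $j$. Encode each clique $S\subseteq\{u_1,\dots,u_d\}$, including the empty one, by the word of length $j-1$ which has the entry $i$ in position $\pi(u_i)$ for each $u_i\in S$, and $0$ elsewhere. Let $\mathcal T$ be the set of these words, and put
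\[
 \sigma=(j,\mathcal T),\qquad x=(\varphi(u_1),\dots,\varphi(u_d),1,\dots,1)\in[N]^s,\qquad A_w=A_\sigma(h,x).
\]
If $|A_w|\ge\beta_jN$, let $\varphi(w)$ be the first element of $A_w$ in the ordering $\xi_w$. Otherwise let it be the first element of $[N]$ in that ordering. Let $B_w$ be the event that $x$ is dangerous for $(\sigma,h)$.

By induction, $\varphi(w)$ and $B_w$ depend only on variables at distance less than $\pi(w)$ from $w$, which gives (i). Given all earlier choices, $\varphi(w)$ is uniform on a set of size at least $\beta_{\pi(w)}N$. As the $\beta_j$ decrease, it follows that
\begin{equation}\label{eq:spread}
 \P[\varphi|_S=g]\le(\beta_jN)^{-|S|}\qquad\text{whenever }\pi\le j\text{ on }S,
\end{equation}
which gives (ii). For the shape associated with $w$, only the first $d$ entries of a tuple affect whether it is dangerous. Hence \eqref{eq:danger} and \eqref{eq:spread} yield
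\[
 \P[B_w]\le\frac{L\beta_j}{p}\,N^d\,(\beta_{j-1}N)^{-d}\le\varepsilon,
\]
which is (iii).

Finally, suppose that no $B_w$ occurs. For a clique $S$, let $h[S]$ be obtained from $h$ by replacing $h_{\pi(u)}$ with $\varphi(u)$ for each $u\in S$. We show that $h[S]\in G$ by induction on the largest value of $\pi$ on $S$, starting from $h[\emptyset]=h$. Let $w\in S$ attain this value $j$. By induction, $h[S']\in G$ for every clique $S'\subseteq\{u_1,\dots,u_d\}$, and this says precisely that $h_j\in A_w$. Since $B_w$ does not occur, we have $|A_w|\ge\beta_jN$, so $\varphi(w)\in A_w$. The word encoding $S\setminus\{w\}$ now shows that $h[S]\in G$. This proves (iv).
\end{proof}

The local lemma is a standard tool for finding rainbow subgraphs in bounded colorings \cite{AFR,BKP}. We use the following form, which follows from the general one \cite[Lemma 5.1.1]{AS} by giving each event a weight equal to twice its probability.

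\begin{lemma}[Lov\'asz local lemma]\label{lem:LLL}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $s=k^2\Delta^2\ge2k$, and let $M$ be given by Theorem \ref{thm:ER}. Put
\[
 p=2^{-k-1}M^{-s},\qquad b=(s+1)^{2s},\qquad\varepsilon=\frac1{16kb}.
\]
Take $K$ from Lemma \ref{lem:random}, and let $C=\max\{2M^s,\,2\Delta^2K^{2k}/\varepsilon\}$.

Let $\chi$ be a coloring as in the theorem, on the vertex set $[N]$. Call a tuple in $[N]^{2k}$ a \emph{repeat} if its first $k$ entries form an edge, its last $k$ entries form an edge, and these edges have the same color. By hypothesis, the number of repeats is at most
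\begin{equation}\label{eq:repeats}
 N^k\cdot\frac{k!}{Cn}\binom Nk\le\frac{N^{2k}}{Cn}.
\end{equation}

\textbf{Step 1: choosing the pattern.}
Every $M$-subset of $[N]$ contains an $s$-set which is canonical in the natural order. By double counting, there are at least $\binom Ns/\binom Ms\ge(N/M)^s$ such $s$-sets. By \eqref{eq:repeats}, at most $N^s/(Cn)\le\frac12(N/M)^s$ of them are monochromatic. So there is an $I\ne\emptyset$ for which
\[
 G=\{(z_1,\dots,z_s):\ z_1<\dots<z_s\text{ span an $I$-canonical clique}\}
\]
has at least $pN^s$ elements.

\textbf{Step 2: choosing the embedding.}
Let $\Gamma$ be the graph on $V(H)$ in which $e\cup f$ is made a clique whenever $e$ and $f$ are intersecting, possibly equal, edges of $H$. Each closed neighborhood in $\Gamma$ has at most $\Delta\cdot k\Delta\cdot k=s$ vertices. Hence $\Gamma$ has a proper coloring $\pi:V(H)\to[s]$. Apply Lemma \ref{lem:random}, and consider the following events, each with a \emph{support} of at most $2k$ vertices:
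\begin{itemize}
\item for each vertex $w$, the event $B_w$, with support $\{w\}$;
\item for distinct vertices $u$ and $v$, the event $\varphi(u)=\varphi(v)$, with support $\{u,v\}$;
\item for disjoint edges $e$ and $f$ of $H$, the event that $\varphi(e)$ and $\varphi(f)$ are edges of the same color, with support $e\cup f$.
\end{itemize}
By (ii), the bound $N\ge Cn$, and \eqref{eq:repeats}, each event of the last two kinds has probability at most $K^{2k}/(Cn)$. A given vertex lies in the support of at most $n+\Delta^2n$ of them. So the events whose support contains a given vertex have total probability at most
\[
 \varepsilon+2\Delta^2n\cdot\frac{K^{2k}}{Cn}\le2\varepsilon .
\]
By (i), two events share a variable only if their supports are within distance $2s$ in $\Gamma$. At most $2kb$ vertices are within this distance of a given support. The sum in Lemma \ref{lem:LLL} is therefore at most $2kb\cdot2\varepsilon=1/4$, and we may fix an outcome in which none of the events occurs. In particular, $\varphi$ is injective.

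\textbf{Step 3: checking the pattern.}
Order $V(H)$ so that $\pi$ is nondecreasing, and transfer this order to the copy $\varphi(H)$. Let $e=\{u_1<\dots<u_k\}$ and $f=\{v_1<\dots<v_k\}$ be edges of $H$.

If $e$ and $f$ intersect, then $e\cup f$ is a clique of $\Gamma$. By (iv), $\varphi$ maps it into an $I$-canonical clique, preserving the order. Thus $\chi(\varphi(e))=\chi(\varphi(f))$ if and only if $u_i=v_i$ for all $i\in I$.

If $e$ and $f$ are disjoint, then $\chi(\varphi(e))\ne\chi(\varphi(f))$ by Step 2. This is what the pattern requires, because $I\ne\emptyset$. Hence the copy is $I$-canonical.

For \eqref{eq:turan}, note that a color used on more than $\frac1{Cn}\binom Nk\ge\ex(N,H)$ edges contains a monochromatic copy of $H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $N=ER(H)-1$. The skeletal degeneracy of $H$ is at most $k\Delta$, so Theorem \ref{thm:degenerate} gives $N\le n^B$ with $B=B(k,\Delta)$. Choose $C'$ so that $q=\lceil C'n\log n\rceil$ exceeds both $Cn$ and $Cn\cdot k\ln N$. We must show that $r(H;q)>N$. If $N<Cn$, this follows from \eqref{eq:blocks}, as $\nu\ge2$ for large $n$.

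Suppose that $N\ge Cn$, and take a coloring of $K_N^{(k)}$ with no canonical copy of $H$. By Theorem \ref{thm:bounded}, some color class has density greater than $1/(Cn)$, and this class is $H$-free. Take its images under $q$ independent random permutations of $[N]$. The expected number of $k$-sets that lie in none of them is at most $N^ke^{-q/(Cn)}<1$. So $K_N^{(k)}$ is a union of $q$ hypergraphs which are $H$-free, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The first assertion follows from Theorem \ref{thm:degenerate} and $ER(H)\ge n$. For the second, take $q$ random partitions of $[N]$ into $k$ parts. If $N^k(1-k!/k^k)^q<1$, then with positive probability every $k$-set is a transversal of one of them. Hence $r(H;q)\ge2^{\Omega(q)}$ when $H$ is not $k$-partite, and \eqref{eq:lower} applies.

(b) Fox and Sudakov \cite{FS} proved that every graph with $N\ge8\Delta p^{-\Delta}n$ vertices and at least $p\binom N2$ edges contains $H$. Take $p=1/(Cn)$ and use \eqref{eq:turan}.

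(c) The lower bound follows from \eqref{eq:lower} and \eqref{eq:blocks}. Given a $k$-graph with more than $n\binom N{k-1}$ edges, repeatedly delete all edges through a $(k-1)$-set that lies in fewer than $n$ edges. Some edges survive, and among them a tight path on $n$ vertices can be built greedily. So $\ex(N,H)\le n\binom N{k-1}$, and \eqref{eq:turan} applies with $N=O(n^2)$.

(d) Finding copies of $K_{s,t}$ one at a time and using the K\H{o}v\'ari-S\'os-Tur\'an theorem \cite{KST}, we get $\ex(N,H)\le nN+O(N^{2-1/s})$. So \eqref{eq:turan} applies with $N=O(n^s)$. Alon, R\'onyai, and Szab\'o \cite{ARS} proved that $r(K_{s,t};q)=\Theta(q^s)$ for $t>(s-1)!$, and \eqref{eq:lower} gives the matching lower bound.
\end{proof}

\section{The proof of Theorem \ref{thm:degenerate}}\label{sec:degenerate}

We need a Tur\'an-type bound with polynomial dependence on $n$. The next lemma is a crude version of a result in \cite{FSSTZ}. We include the dependent random choice argument in order to track this dependence.

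\begin{lemma}\label{lem:density}
For all $k$ and $d$ there is an $A\ge1$ such that the following holds. Let $H$ be a $k$-partite $k$-graph with classes $W_1,\dots,W_k$, with $n$ vertices, and with skeletal degeneracy at most $d$. Let $G\subseteq V_1\times\dots\times V_k$ have density at least $p>0$, where the $V_i$ are disjoint sets of size $m\ge(n/p)^A$. Then $G$ contains a copy of $H$ with $W_i$ inside $V_i$ for each $i$.
\end{lemma}

\begin{proof}
A \emph{face} of a hypergraph is a subset of an edge. Call a subhypergraph of $G$ \emph{$(i,a)$-extendable} if, for any at most $a$ of its faces of size $k-1$ avoiding $V_i$, at least $n$ vertices of $V_i$ complete all of them to edges. Set
\[
 a_k=2^d,\quad t_i=2ka_i+2,\quad a_{i-1}=(t_i+1)a_i,\qquad p_0=p,\quad p_i=p_{i-1}^{\,t_i+1}/2 .
\]
Choose $A$ so that $m\ge n^2$ and $m\ge1/p_k$. We construct $G=G_0\supseteq G_1\supseteq\dots\supseteq G_k$ such that $G_i$ has density at least $p_i$ and is $(j,a_i)$-extendable for all $j\le i$.

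Given $G_{i-1}$, choose $t_i$ vertices of $V_i$ independently and uniformly. Say that a tuple in $\prod_{j\ne i}V_j$ is \emph{kept} if each chosen vertex completes it to an edge of $G_{i-1}$. Let $G_i$ consist of the edges of $G_{i-1}$ that contain a kept tuple. By convexity, its density $X$ satisfies $\E X\ge2p_i$. Let $Y$ count the sequences of $a_i$ kept tuples with fewer than $n$ common completions in $G_{i-1}$. Then $\E Y\le m^{ka_i}(n/m)^{t_i}\le1/m\le p_i$. Fix a choice with $X-Y\ge p_i$. As $X\le1$, we have $Y=0$ and $X\ge p_i$, so $G_i$ is $(i,a_i)$-extendable.

Now let $j<i$, and let $f$ be a face of $G_i$ of size $k-1$ avoiding $V_j$. Consider $f$ together with the at most $t_i$ sets obtained by replacing its vertex in $V_i$ with a chosen vertex. These are all faces of $G_{i-1}$, and a vertex that completes all of them in $G_{i-1}$ completes $f$ in $G_i$. Since $a_{i-1}=(t_i+1)a_i$, it follows that $G_i$ is $(j,a_i)$-extendable.

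Embed the vertices of $H$ in a degeneracy order, so that the embedded part of every edge is always a face of $G_k$. When we reach $w\in W_i$, the edges through $w$ have at most $2^d$ distinct embedded parts. Enlarge each to a face of size $k-1$ avoiding $V_i$. These faces have at least $n$ common completions, and we send $w$ to an unused one.
\end{proof}

The rest of the proof combines popular colors with random sampling. It follows the treatment of complete partite hypergraphs by Dob\'ak and Mulrenin \cite{DM} and by Az\'ocar Carvajal, Santos, and Schacht \cite{ASS}.

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Starting from $\delta_k=1$ and working downwards, define
\[
 m_j=\lceil(4n/\delta_j)^A\rceil\quad(0\le j\le k),\qquad\delta_{j-1}=\frac{\delta_j^3}{32m_j^{2k}}\quad(1\le j\le k).
\]
Let $N=\lceil8km_0^2/\delta_0\rceil$, which is polynomial in $n$. Let $\chi$ be a coloring of $V_1\times\dots\times V_k$, where the $V_i$ are disjoint sets of size $N$. We will find a canonical copy of $H$, which shows that $ER(H)\le kN$.

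For $J\subseteq[k]$, write $e_J$ for the projection of an edge $e$ to the coordinates in $J$. Let $\rho_J$ be the probability that $\chi(e)=\chi(f)$ for a uniformly random pair $(e,f)$ with $e_J=f_J$. Since $\rho_{[k]}=1$, we may take a smallest set $J$ with $\rho_J\ge\delta_{|J|}$. Put $j=|J|$, $\delta=\delta_j$ and $m=m_j$.

For $x\in\prod_{i\in J}V_i$, let $\psi(x)$ be a most frequent color among the edges with $e_J=x$, and let $\mu(x)$ be the proportion of these edges that have this color. Call $x$ \emph{heavy} if $\mu(x)\ge\delta/2$. We have $\E\mu(x)\ge\rho_J\ge\delta$, so
\[
 G=\{e:\ e_J\text{ is heavy and }\chi(e)=\psi(e_J)\}
\]
has density at least $\delta/2$.

Say that $x$ and $y$ \emph{clash} if both are heavy and $\psi(x)=\psi(y)$. In that case, independent random extensions of $x$ and $y$ to edges have the same color with probability at least $\delta^2/4$. So for $I\subsetneq J$, a uniformly random pair $(x,y)$ with $x_I=y_I$ clashes with probability at most
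\[
 \frac{4\rho_I}{\delta^2}\le\frac{4\delta_{j-1}}{\delta^2}=\frac{\delta}{8m^{2k}}.
\]

Choose $m$ vertices from each $V_i$, independently and uniformly. Let $X$ be the proportion of index tuples in $[m]^k$ that give an edge of $G$. Let $Y$ be the number of pairs of distinct index tuples in $[m]^J$ that give a clash, plus the number of pairs of chosen vertices that coincide. Then $\E X\ge\delta/2$ and $\E Y\le\delta/8+km^2/N\le\delta/4$. Some choice has $X-Y\ge\delta/4$, and hence $Y=0$ and $X\ge\delta/4$.

By Lemma \ref{lem:density}, $G$ contains a copy of $H$ on the chosen vertices. Two edges $e,f$ of this copy have the same color if and only if $e_J=f_J$. So it is $J$-canonical in any ordering with $W_1<\dots<W_k$.
\end{proof}

\section{The proof of Theorem \ref{thm:gap}}\label{sec:gap}

Our hypergraph is a disjoint union $H=F\cup Q$. The small part $F$ will rule out monochromatic copies, and the expander $Q$ will rule out the other patterns.

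Let $F$ have nine vertices, split into triples $T_1,T_2,T_3$. Its edges are the $T_i$ and their $27$ transversals.

Let $t\ge48$ be a multiple of $24$. Let $Q$ be the union of $30000$ independent uniformly random perfect matchings of the complete tripartite $3$-graph with classes of size $t$. Fix a set of size $t/12$ in each class. In one matching, reveal in turn the edges through $t/24$ vertices of the first set. Given the past, each of them lies inside the three sets with probability at least $24^{-2}$. So the three sets span no edge of $Q$ with probability at most $\exp(-30000\,t/24^3)<8^{-t}$. By the union bound, we may fix $Q$ so that
\begin{equation}\label{eq:expander}
 \text{any three sets of size at least $t/12$, one in each class, span an edge of $Q$.}
\end{equation}
Now $H$ has $n=3t+9$ vertices and maximum degree at most $30000$.

\medskip
\textbf{The multicolor Ramsey number.}
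Call a proper subset $U$ of the vertices of a $3$-graph \emph{collapsible} if $|U|\ge2$ and no edge meets $U$ in exactly two vertices. To collapse $U$ is to delete the edges inside it and identify its vertices. Brada\v{c}, Fox, and Sudakov \cite{BFS} proved that $r(G;q)\le2^{q^{O(1)}}$ for every fixed $G$ in a certain family $\mathcal U$. This family contains all tripartite $3$-graphs, and it contains $G$ whenever it contains both $G[U]$ and the result of collapsing a collapsible set $U$. Collapsing $T_1,T_2,T_3$ in turn reduces $F$ to a single edge, so $F\in\mathcal U$ and $R=r(F;q)\le2^{q^{O(1)}}$.

Consider a $q$-coloring of $K_N^{(3)}$, where $N$ is a sufficiently large constant power of $nqR$. Every $R$-set contains a monochromatic $F$. So the colors that contain a copy of $F$ cover at least a $1/\binom R3$ fraction of all triples, and one of them has density at least $1/(qR^3)$. Remove the vertices of a copy of $F$ in this color. Among the remaining vertices, choose three disjoint sets of size $\lfloor N/4\rfloor$ at random. For some choice, the color has density at least $1/(2qR^3)$ between them, and so it contains $Q$ there by Lemma \ref{lem:density}. Thus $r(H;q)\le(nqR)^{O(1)}\le2^{q^a}$ for all $q\ge n$, where $a$ is an absolute constant.

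\medskip
\textbf{The coloring.}
We refine the Erd\H{o}s-Hajnal stepping-up coloring, in the form used in \cite{BFS}. Let $m=t/12$, let $\Lambda=\{0,1\}^m$, and let $\Omega=\{0,1\}^\Lambda$, both ordered lexicographically. For distinct $x,y\in\Omega$, let $\delta(x,y)\in\Lambda$ be the first coordinate in which they differ. For $x<y<z$ we have
\begin{equation}\label{eq:delta}
 \delta(x,y)\ne\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}
Color $\{x,y,z\}$ with the longest common prefix of the strings $\delta(x,y)$ and $\delta(y,z)$. Since $|\Omega|=2^{2^m}$ and $m\ge n/40$, it remains to show that no copy of $H$ is $I$-canonical.

\medskip
\textbf{Case 1: $I=\emptyset$.}
Suppose that a copy of $F$ has all its edges in color $u$. Call two elements of $\Omega$ equivalent if they agree in all coordinates preceding $u10\cdots0\in\Lambda$. In a triple $x<y<z$ of color $u$, one of $\delta(x,y)$ and $\delta(y,z)$ begins with $u0$ and the other begins with $u1$. So every edge of the copy meets exactly two equivalence classes.

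Let $P_i$ be the pair of classes met by $T_i$. If $P_1=P_2=P_3$, then some transversal lies in a single class. Otherwise $|P_1\cup P_2\cup P_3|\ge3$, and by Hall's theorem some transversal meets three classes. Both conclusions are impossible.

\medskip
\textbf{Case 2: $I\ne\emptyset$.}
It suffices to show that every copy of $Q$ has two disjoint edges of the same color. Scan $\Omega$ in increasing order until $t/3$ vertices of one class of $Q$ have appeared. Continue until $t/3$ further vertices of one of the other two classes have appeared. At least $t/3$ vertices of the last class remain. This gives sets $X<Y<Z$ of size $t/3$, lying in different classes.

Let $x_0,y_0,z_0$ be medians of these sets, and put $\lambda=\delta(x_0,y_0)$. If $\lambda<\delta(y_0,z_0)$, let
\[
 X'=\{x\in X:x\le x_0\},\qquad Y'=\{y\in Y:y\ge y_0\},\qquad Z'=\{z\in Z:z\le z_0\}.
\]
By \eqref{eq:delta}, every $(x,y,z)\in X'\times Y'\times Z'$ satisfies $\delta(x,y)\le\lambda<\delta(y,z)$. If instead $\lambda>\delta(y_0,z_0)$, we reverse the three inequalities defining $X',Y',Z'$ and obtain $\delta(x,y)\ge\lambda>\delta(y,z)$. In both cases $\lambda$ lies between $\delta(x,y)$ and $\delta(y,z)$, so the color of $\{x,y,z\}$ is a proper prefix of $\lambda$. Hence at most $m$ colors appear on $X'\times Y'\times Z'$.

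Each of $X',Y',Z'$ has at least $t/6$ elements. By \eqref{eq:expander}, a maximal matching of $Q$ between them has more than $t/12=m$ edges, and two of these have the same color. \qed

\section{Concluding remarks}\label{sec:remarks}

The logarithm in Theorem \ref{thm:main} does not appear in Theorem \ref{thm:bounded}. It enters only when we cover $K_N^{(k)}$ with random copies of one $H$-free hypergraph. We have not been able to remove it in general, although parts (c) and (d) of Corollary \ref{cor} lose only a constant factor.

\begin{problem}
Is $ER(H)\le r(H;O(n))$ for all $k$-partite $k$-graphs $H$ with $n$ vertices and bounded degree?
\end{problem}

Theorem \ref{thm:degenerate} gives a poor exponent, and we do not know whether a comparison like Theorem \ref{thm:main} holds under a degeneracy assumption alone. Our proof of Theorem \ref{thm:bounded} does not extend to that setting, because a vertex of large degree creates a large clique in the auxiliary graph $\Gamma$.

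Finally, Theorem \ref{thm:gap} separates the two kinds of Ramsey numbers by one exponential. In higher uniformity there is room for a wider separation.

\begin{problem}
For $k$-graphs $H$ with $n$ vertices and bounded degree, can the difference between the tower heights of $ER(H)$ and $r(H;n)$ tend to infinity with $k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFR} M. Albert, A. Frieze, and B. Reed, \emph{Multicoloured Hamilton cycles}, Electron. J. Combin. \textbf{2} (1995), R10.

\bibitem{ARS} N. Alon, L. R\'onyai, and T. Szab\'o, \emph{Norm-graphs: variations and applications}, J. Combin. Theory Ser. B \textbf{76} (1999), 280--290.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ABRRSS} M. Az\'ocar Carvajal, A. Basu, C. Reiher, V. R\"odl, G. Santos, and M. Schacht, \emph{Canonical Ramsey theorem for graphs with clean intersections}, arXiv:2606.16955.

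\bibitem{ASS} M. Az\'ocar Carvajal, G. Santos, and M. Schacht, \emph{Canonical Ramsey numbers for partite hypergraphs}, arXiv:2411.16218.

\bibitem{BKP} J. B\"ottcher, Y. Kohayakawa, and A. Procacci, \emph{Properly coloured copies and rainbow copies of large graphs with small maximum degree}, Random Structures Algorithms \textbf{40} (2012), 425--436.

\bibitem{BFS} D. Brada\v{c}, J. Fox, and B. Sudakov, \emph{The growth rate of multicolor Ramsey numbers of $3$-graphs}, arXiv:2312.13965.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, \emph{Ramsey numbers of sparse hypergraphs}, Random Structures Algorithms \textbf{35} (2009), 1--14.

\bibitem{DM} D. Dob\'ak and E. Mulrenin, \emph{Sharp exponents for bipartite Erd\H{o}s-Rado numbers}, J. Graph Theory \textbf{112} (2026), 96--102.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.

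\bibitem{FSSTZ} J. Fox, M. Sankar, M. Simkin, J. Tidor, and Y. Zhou, \emph{Ramsey and Tur\'an numbers of sparse hypergraphs}, arXiv:2401.00359.

\bibitem{FS} J. Fox and B. Sudakov, \emph{Density theorems for bipartite graphs and related Ramsey-type results}, Combinatorica \textbf{29} (2009), 153--196.

\bibitem{GMSW} L. Gishboliner, A. Milojevi\'c, B. Sudakov, and Y. Wigderson, \emph{Canonical Ramsey numbers of sparse graphs}, SIAM J. Discrete Math. \textbf{39} (2025), 1491--1519.

\bibitem{GHMS} S. Gvozdi\'c, Z. Hunter, A. Milojevi\'c, and B. Sudakov, \emph{Sharp bounds for off-diagonal and tripartite canonical Ramsey numbers}, arXiv:2610.03358.

\bibitem{KR} A. V. Kostochka and V. R\"odl, \emph{On Ramsey numbers of uniform hypergraphs with given maximum degree}, J. Combin. Theory Ser. A \textbf{113} (2006), 1555--1564.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

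\bibitem{LR} H. Lefmann and V. R\"odl, \emph{On Erd\H{o}s-Rado numbers}, Combinatorica \textbf{15} (1995), 85--104.

\bibitem{Shelah} S. Shelah, \emph{Finite canonization}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 445--456.

\end{thebibliography}

\end{document}
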